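\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\newcommand{\kk}{\mathbf{k}}

\begin{document}

\title{On wild automorphisms of Weyl algebras in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16W20; Secondary 16S32, 14R10}

\begin{abstract}
Let $A_n$ be the $n$-th Weyl algebra over a field $\kk$ of characteristic $p>0$. We prove that $A_n$ is a polynomial ring in $n-1$ central variables over a subalgebra, and that the number $n-1$ is optimal. As a consequence, if $n\geq 2$ and $\kk\neq\mathbb F_2$, then $A_n$ has wild automorphisms, and these remain wild in all larger Weyl algebras. This gives a negative answer to the tameness problem for Weyl algebras in every positive characteristic.
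\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ is a field of characteristic $p>0$; the prime $p=2$ is allowed. Homomorphisms are $\kk$-linear, and $\ad(a)$ stands for the operator $[a,\ ]$. We write $A_n$ for the Weyl algebra
$$A_n=\kk\langle x_1,\dots,x_n,y_1,\dots,y_n\rangle,\qquad [x_i,x_j]=[y_i,y_j]=0,\quad [y_i,x_j]=\delta_{ij},$$
and we put $X_i=x_i^p$, $Y_i=y_i^p$. The center of $A_n$ is the polynomial ring
$$Z=\kk[X_1,\dots,X_n,Y_1,\dots,Y_n].$$
The algebra $A_n$ is Azumaya over $Z$, and the monomials $x^\alpha y^\beta$ with $0\leq\alpha_i,\beta_i<p$ form a basis of it over $Z$ \cite{R}. The automorphisms of $A_n$ that preserve the linear span of the generators form the group $\Sp_{2n}(\kk)$.

\begin{defin}\label{tame}
An automorphism $\varphi$ of $A_n$ is \emph{triangular} if the generators $x_i,y_i$ can be listed in some order $z_1,\dots,z_{2n}$ so that
$$\varphi(z_i)=a_iz_i+g_i,\qquad a_i\in\kk^*,\quad g_i\in\kk\langle z_1,\dots,z_{i-1}\rangle .$$
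An automorphism is \emph{tame} if it is a product of triangular automorphisms and elements of $\Sp_{2n}(\kk)$, and \emph{wild} otherwise. It is \emph{stably wild} if its extension by the identity to $A_{n+m}=A_n\otimes A_m$ is wild for every $m\geq0$.
\end{defin}

The tameness problem asks whether $A_n$ has wild automorphisms. It has none for $n=1$, by theorems of Dixmier \cite{D} in characteristic $0$ and of Makar-Limanov \cite{ML1} in characteristic $p$. For $n\geq2$ the problem has, to our knowledge, remained open in every positive characteristic.

In characteristic $0$ one usually takes as generators only $\Sp_{2n}$ and the maps $x_i\mapsto x_i$, $y_i\mapsto y_i+\partial f/\partial x_i$, where $f$ is a polynomial in $x_1,\dots,x_n$; see \cite{BK1}. In characteristic $p$ that list omits evident examples, such as $y_1\mapsto y_1+x_1^{p-1}x_2^p$. As Belov-Kanel and Kontsevich noticed \cite{BK2}, maps of this kind need not preserve the Poisson bracket on $Z$. Definition \ref{tame} counts all of them as tame.

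Every automorphism $\varphi$ of $A_n$ restricts to an automorphism of $Z$. We denote the Jacobian determinant of this restriction by $J(\varphi)$. By the chain rule,
$$J:\Aut(A_n)\to\kk^*$$
is a group homomorphism. It is trivial for $n=1$; over a perfect field, Bavula \cite{B} showed that restriction identifies $\Aut(A_1)$ with the group of automorphisms of $Z$ of Jacobian $1$. Our main result shows that the situation changes as soon as $n\geq 2$.

\begin{theorem}\label{main}
Let $n\geq2$. There is a group homomorphism $\kk^*\to\Aut(A_n)$, $c\mapsto\varphi_c$, such that $J(\varphi_c)=c$. For $c\neq1$ the automorphism $\varphi_c$ is stably wild, and it does not lie in the subgroup generated by the tame automorphisms and all automorphisms of $p$-power order. In particular, $A_n$ has wild automorphisms whenever $\kk\neq\mathbb F_2$.
\end{theorem}

Automorphisms that come from actions of the additive group have order dividing $p$. So adding them to the list of generators does not change the answer.

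For $n=2$ the automorphisms are easy to write down. Put $t=x_1^{p(p-1)}y_2^p-y_1^p$. Then $\varphi_c$ fixes $x_1$ and $x_2$, and
\begin{equation}\label{example}
\varphi_c(y_1)=y_1+(c-1)\,t\,x_1^{p-1},\qquad \varphi_c(y_2)=y_2+(c-1)\,t .
\end{equation}
We deduce Theorem \ref{main} from the following decomposition. Let $B_n$ be the quotient of $A_n$ by the central elements
$$Y_i-X_i^{\,p^{n-i}-1}\,Y_n,\qquad 1\leq i<n.$$

\begin{theorem}\label{split}
There is an isomorphism of $\kk$-algebras
$$A_n\cong B_n\otimes_\kk\kk[t_1,\dots,t_{n-1}].$$
If $A_n\cong B'\otimes_\kk\kk[\tau_1,\dots,\tau_m]$ for some $\kk$-algebra $B'$, then $m\leq n-1$.
\end{theorem}

The closest earlier result is due to Makar-Limanov \cite{ML2}, who found a non-injective endomorphism of $A_2$ of degree $p^2+p-1$. Setting $c=0$ in \eqref{example} gives a non-injective endomorphism of the same degree, and we claim no novelty for that case. At the level of fields, Baek \cite{Ba} showed that, when $\kk$ is large enough, a tensor product of $n$ cyclic algebras of degree $p$ descends to a field of transcendence degree at most $n+1$ over $\kk$. McKinnie \cite{M} proved that this bound is sharp, and we use her theorem for the second assertion of Theorem \ref{split}. The first assertion performs such a descent for the Weyl algebra itself, with no localization and with a polynomial ring as the complementary factor.

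Theorem \ref{split} also shows that two rigidity theorems known in characteristic $0$ fail in characteristic $p$: one on birational endomorphisms and one on fixed rings (Corollaries \ref{keller} and \ref{fixed}). We do not decide whether wild automorphisms of Jacobian $1$ exist, and for this reason the tameness problem over $\mathbb F_2$ is left open. The degrees of our automorphisms grow with $p$, so they give no information in characteristic $0$.

\section{Auxiliary Lemmas}

The first two lemmas describe what happens when a generator $y_i$ is shifted by an element of the commutative subalgebra
$$P=Z[x_1,\dots,x_n]\subset A_n.$$
The other two show that $J$ is trivial on tame automorphisms.

The next identity is a special case of Jacobson's formula. The shift $y\mapsto y+fx^{p-1}$ and its effect on $y^p$ are used in \cite{B}, and also in \cite{T}, where they serve to adjust $p$-th powers of Weyl generators before a tensor factor is split off.

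\begin{lemma}\label{power}
For $f_0,\dots,f_r\in Z$ we have
$$\Big(y_i+\sum_{j=0}^r f_jx_i^{p^j-1}\Big)^p=Y_i+\sum_{j=0}^r f_j^pX_i^{p^j-1}-\sum_{j=1}^r f_jX_i^{p^{j-1}-1}.$$
\end{lemma}

\begin{proof}
Jacobson's formula [\cite{J}, Chapter V, \S7] says that in any associative $\kk$-algebra
$$(a+y)^p=a^p+y^p+\sum_{l=1}^{p-1}s_l,$$
where $l\,s_l$ is the coefficient of $\lambda^{l-1}$ in $\ad(\lambda a+y)^{p-1}(a)$. Take $y=y_i$ and $a\in P$. Since $P$ is commutative and stable under $\ad(y_i)$, the last expression does not depend on $\lambda$. Hence
$$(y_i+a)^p=Y_i+a^p+\ad(y_i)^{p-1}(a).$$
Now let $a=\sum_j f_jx_i^{p^j-1}$. Then $a^p=\sum_j f_j^pX_i^{p^j-1}$. The operator $\ad(y_i)$ is $Z$-linear and acts on polynomials in $x_i$ as $d/dx_i$. It kills the term with $j=0$. For $j\geq1$, Wilson's theorem gives
$$\ad(y_i)^{p-1}\big(x_i^{p^j-1}\big)=(p^j-1)\cdots(p^j-p+1)\,x_i^{p^j-p}=-X_i^{p^{j-1}-1}.\qedhere$$
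\end{proof}

\begin{lemma}\label{basis}
Let $v_1,\dots,v_n\in A_n$ satisfy $v_i-y_i\in P$. Then the monomials
$$x^\alpha v^\beta=x_1^{\alpha_1}\cdots x_n^{\alpha_n}v_1^{\beta_1}\cdots v_n^{\beta_n},\qquad 0\leq\alpha_i,\beta_i<p,$$
form a basis of $A_n$ over $Z$.
\end{lemma}

\begin{proof}
The $x^\alpha$ with $\alpha_i<p$ form a basis of $P$ over $Z$, and the $y^\beta$ with $\beta_i<p$ form a basis of $A_n$ as a left $P$-module. Since $[y_i,P]\subset P$, the difference $v^\beta-y^\beta$ is a left $P$-linear combination of monomials $y^\gamma$ with $\gamma\neq\beta$ and $\gamma_i\leq\beta_i$ for all $i$. So the $v^\beta$ with $\beta_i<p$ also form a basis of $A_n$ over $P$.
\end{proof}

\begin{lemma}\label{diagonal}
Let $C$ be a nonzero commutative $\kk$-algebra, and let $z_1,\dots,z_{2n}$ be the generators of $A_n$ in some order. Suppose that the elements
$$u_i=a_iz_i+g_i\in A_n\otimes C,\qquad a_i\in\kk^*,\quad g_i\in C\langle z_1,\dots,z_{i-1}\rangle,$$
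satisfy $[u_i,u_j]=[z_i,z_j]$ for all $i,j$. Then $a_ia_j=1$ whenever $[z_i,z_j]\neq0$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being empty. Let $z_m$ be the only generator that does not commute with $z_1$. We have $g_1\in C$, and $g_m$ commutes with $z_1$. Therefore $[u_1,u_m]=a_1a_m[z_1,z_m]$, which gives $a_1a_m=1$.

Let $A_{n-1}$ be the Weyl algebra on the remaining generators, and put $C'=C[z_1,z_m^p]$. On ordered monomials $\ad(z_1)$ acts as $\pm\partial/\partial z_m$. So the centralizer of $z_1$ is spanned over $C$ by the ordered monomials in which the exponent of $z_m$ is divisible by $p$; that is, it equals $A_{n-1}\otimes C'$.

For $i\neq1,m$ the element $u_i$ commutes with $u_1$, so $g_i$ commutes with $z_1$. Thus $g_i$ lies in the $C'$-subalgebra generated by the $z_j$ with $j<i$ and $j\neq1,m$. Since $C'$ is commutative, the induction hypothesis applies to the elements $u_i\in A_{n-1}\otimes C'$, $i\neq 1,m$.
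\end{proof}

\begin{lemma}\label{jacobian}
Every tame automorphism of $A_n$ is a product of automorphisms of $p$-power order. Every such product $\varphi$ satisfies $J(\varphi)=1$.
\end{lemma}

\begin{proof}
The group $\Sp_{2n}(\kk)$ is generated by symplectic transvections, and these have order $p$.

Let $\varphi$ be triangular, with notation as in Definition \ref{tame}. By Lemma \ref{diagonal} with $C=\kk$, the map $\delta:z_i\mapsto a_iz_i$ belongs to $\Sp_{2n}(\kk)$. Put $\psi=\delta^{-1}\varphi$ and $S_i=\kk\langle z_1,\dots,z_i\rangle$, with $S_0=\kk$. Every positive power of $\psi$ sends $z_i$ into $z_i+S_{i-1}$. Suppose that $\psi^{p^{i-1}}$ is the identity on $S_{i-1}$ and sends $z_i$ to $z_i+g$. Then $\psi^{p^i}(z_i)=z_i+pg=z_i$, so $\psi^{p^i}$ is the identity on $S_i$. By induction $\psi^{p^{2n}}=1$, and the first assertion follows.

The second assertion holds because $J$ is a homomorphism and $\kk^*$ has no element of order $p$.
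\end{proof}

\section{The proof of the main theorem}

The main step is to shift the generators $y_i$ so that all their $p$-th powers become multiples of a single central coordinate.

\begin{prop}\label{key}
There are elements $t_1,\dots,t_{n-1},s\in Z$ and $v_1,\dots,v_n\in A_n$ with the following properties.
\begin{enumerate}
\item $Z$ is the polynomial ring in $X_1,\dots,X_n,s,t_1,\dots,t_{n-1}$.
\item $v_i-y_i\in P$, $[v_i,v_j]=0$ and $[v_i,x_j]=\delta_{ij}$ for all $i,j$.
\item $v_i^p=sX_i^{p^{n-i}-1}$ for all $i$. In particular, $v_n^p=s$.
\item The elements $t_1,\dots,t_{n-1}$ generate the same ideal of $Z$ as the elements $Y_i-X_i^{p^{n-i}-1}Y_n$, $1\leq i<n$.
\end{enumerate}
\end{prop}

The exponents below come from the closed forms $\omega_m=\sum_{i\leq m}x_i^{p^{m-i}-1}dx_i$, which are familiar from the theory of Witt vectors. The forms $\omega_1,\dots,\omega_n$ are a basis of the module of $1$-forms on affine $n$-space, and the Cartier operator takes $\omega_m$ to $\omega_{m-1}$. The proof itself uses only Lemma \ref{power}.

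\begin{proof}
Define $U_n,U_{n-1},\dots,U_1\in Z$, in this order, by the equations
\begin{equation}\label{U}
Y_i=\sum_{m=i}^nU_mX_i^{p^{m-i}-1},\qquad 1\leq i\leq n.
\end{equation}
The coefficient of $U_i$ in the $i$-th equation is $1$. So the system is unitriangular over $\kk[X_1,\dots,X_n]$, and it has a unique solution. We have $U_n=Y_n$, and $Z$ is generated by the $X_i$ and the $U_i$. Next put
\begin{equation}\label{t}
t_0=0,\qquad t_m=t_{m-1}^p-U_m\quad(1\leq m\leq n),\qquad s=-t_n.
\end{equation}
Then $\kk[t_1,\dots,t_n]=\kk[U_1,\dots,U_n]$. Thus the $2n$ elements listed in (1) generate $Z$. As $Z$ has transcendence degree $2n$, they are algebraically independent. This proves (1).

Now define
\begin{equation}\label{v}
v_i=y_i-\sum_{m=i}^nt_{m-1}x_i^{p^{m-i}-1}.
\end{equation}
The element $v_i$ involves only $x_i$, $y_i$ and central elements, so (2) holds.

To prove (3), we apply Lemma \ref{power} with $f_j=-t_{i+j-1}$ for $0\leq j\leq n-i$. It gives
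$$v_i^p=Y_i-\sum_{m=i}^nt_{m-1}^pX_i^{p^{m-i}-1}+\sum_{m=i}^{n-1}t_mX_i^{p^{m-i}-1}.$$
On the other hand, \eqref{U} and \eqref{t} give
$$Y_i=\sum_{m=i}^n\big(t_{m-1}^p-t_m\big)X_i^{p^{m-i}-1}.$$
After substituting the second formula into the first, all terms cancel except $-t_nX_i^{p^{n-i}-1}$. This is (3).

Finally, \eqref{t} shows by induction on $m$ that $(t_1,\dots,t_m)=(U_1,\dots,U_m)$ as ideals of $Z$. For $i<n$, equation \eqref{U} reads
$$Y_i-X_i^{p^{n-i}-1}Y_n=U_i+\sum_{i<m<n}U_mX_i^{p^{m-i}-1}.$$
This system is again unitriangular, so its left-hand sides generate the ideal $(U_1,\dots,U_{n-1})$. This proves (4).
\end{proof}

For the optimality of $n-1$ we need a result of McKinnie. For a field $F$ of characteristic $p$ and elements $a\in F$, $b\in F^*$, let $[a,b)$ be the cyclic $F$-algebra with generators $h,w$ and relations
$$h^p-h=a,\qquad w^p=b,\qquad whw^{-1}=h+1.$$

\begin{theorem}[McKinnie \cite{M}]\label{mck}
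Let $\kk$ be algebraically closed, and let $F=\kk(a_1,b_1,\dots,a_n,b_n)$ be a rational function field in $2n$ variables. If the Brauer class of $\bigotimes_{i=1}^n[a_i,b_i)$ comes from a subfield $F'$ with $\kk\subset F'\subset F$, then $F'$ has transcendence degree at least $n+1$ over $\kk$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{split}]
We keep the notation of Proposition \ref{key}. Let $B\subset A_n$ be the subalgebra generated by $x_1,\dots,x_n,v_1,\dots,v_n$, and put
$$Z_0=\kk[X_1,\dots,X_n,s].$$
Since $X_i=x_i^p$ and $s=v_n^p$, we have $Z_0\subset B$. By (2), the algebra $B$ is spanned over $\kk$ by the ordered monomials $x^\alpha v^\beta$. By (3), all $x_i^p$ and $v_i^p$ lie in $Z_0$. Hence $B$ is spanned over $Z_0$ by the monomials with $0\leq\alpha_i,\beta_i<p$.

By Lemma \ref{basis} these monomials form a basis of $A_n$ over $Z$. In particular they form a basis of $B$ over $Z_0$. By (1) we have $Z=Z_0\otimes_\kk\kk[t_1,\dots,t_{n-1}]$. It follows that the multiplication map
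\begin{equation}\label{iso}
B\otimes_\kk\kk[t_1,\dots,t_{n-1}]\longrightarrow A_n
\end{equation}
is bijective. It is an algebra homomorphism because the $t_i$ are central. Therefore $B\cong A_n/(t_1,\dots,t_{n-1})$, and this quotient is $B_n$ by (4). The first assertion is proved.

Suppose now that $A_n=B'\otimes_\kk\kk[\tau_1,\dots,\tau_m]$. After extending scalars we may assume that $\kk$ is algebraically closed. Let $Z'$ be the center of $B'$. Then $Z=Z'[\tau_1,\dots,\tau_m]$ and $A_n=B'\otimes_{Z'}Z$. Let $F'\subset F$ be the fraction fields of $Z'\subset Z$. The transcendence degree of $F'$ over $\kk$ is $2n-m$, and
$$A_n\otimes_ZF=(B'\otimes_{Z'}F')\otimes_{F'}F.$$
The left-hand side is central simple over $F$, so $B'\otimes_{Z'}F'$ is central simple over $F'$. Thus the Brauer class of $A_n\otimes_ZF$ comes from $F'$.

The elements $h_i=-x_iy_i$ satisfy $x_ih_ix_i^{-1}=h_i+1$. They also satisfy $h_i^p-h_i=-X_iY_i$, because $x_i^py_i^p=\prod_{l=0}^{p-1}(x_iy_i-l)$. Hence
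$$A_n\otimes_ZF=\bigotimes_{i=1}^n[-X_iY_i,\,X_i).$$
The $2n$ elements $-X_iY_i$ and $X_i$ generate $F$ over $\kk$, so they are algebraically independent. Theorem \ref{mck} gives $2n-m\geq n+1$, that is, $m\leq n-1$.
\end{proof}

From now on $n\geq 2$, and we identify $A_n$ with $B[t_1,\dots,t_{n-1}]$ by means of \eqref{iso}.

\begin{proof}[Proof of Theorem \ref{main}]
For $c\in\kk^*$, let $\varphi_c$ be the automorphism that fixes $B$ and $t_2,\dots,t_{n-1}$ and sends $t_1$ to $ct_1$. Clearly $\varphi_c\varphi_d=\varphi_{cd}$.

In the coordinates $X_1,\dots,X_n,s,t_1,\dots,t_{n-1}$ of $Z$, the map $\varphi_c$ multiplies one coordinate by $c$ and fixes the others. The Jacobian determinant of a polynomial automorphism does not depend on the choice of polynomial coordinates. Hence $J(\varphi_c)=c$.

The extension of $\varphi_c$ by the identity to $A_n\otimes A_m$ also has Jacobian $c$. If $c\neq1$, Lemma \ref{jacobian} shows that neither $\varphi_c$ nor any of these extensions is a product of tame automorphisms and automorphisms of $p$-power order. If $\kk\neq\mathbb F_2$, then $\kk^*$ contains an element $c\neq1$.
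\end{proof}

For $n=2$, formulas \eqref{U}--\eqref{v} give
$$t_1=X_1^{p-1}Y_2-Y_1,\qquad y_1=v_1+t_1x_1^{p-1},\qquad y_2=v_2+t_1.$$
So $\varphi_c$ is the map \eqref{example}.

Since $J$ is constant on conjugacy classes, the theorem also answers the linearization question.

\begin{cor}
Let $c\in\kk^*$ be a root of unity different from $1$. Then $\varphi_c$ has finite order prime to $p$, and it is not conjugate in $\Aut(A_n)$ to any tame automorphism. In particular it is not conjugate to an element of $\Sp_{2n}(\kk)$.
\end{cor}

\begin{proof}
The order of $\varphi_c$ is the order of $c$, which is prime to $p$. Every conjugate of $\varphi_c$ has Jacobian $c$, so it is wild by Lemma \ref{jacobian}.
\end{proof}

An endomorphism of $A_n$ is called birational if it is injective and induces an automorphism of the skew field of fractions. Lauritzen and Thomsen proved that birational endomorphisms are automorphisms in characteristic $0$ [\cite{LT1}, Theorem 4.3], and also when $p$ is larger than the degree of the endomorphism [\cite{LT2}, Section 4]. The restriction on the degree cannot be dropped.

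\begin{cor}\label{keller}
Over every field of positive characteristic and for every $n\geq2$, the algebra $A_n$ has a birational endomorphism that is not an automorphism.
\end{cor}

\begin{proof}
Let $\varphi$ fix $B$ and $t_2,\dots,t_{n-1}$ and send $t_1$ to the central element $X_1t_1$. Then
$$\varphi\Big(\sum_\alpha b_\alpha t^\alpha\Big)=\sum_\alpha b_\alpha X_1^{\alpha_1}t^\alpha,\qquad b_\alpha\in B.$$
Since $B$ is a domain containing $X_1$, the map $\varphi$ is injective. The skew field generated by its image contains $t_1=X_1^{-1}\varphi(t_1)$, so $\varphi$ is birational. The element $t_1$ is not in the image, because $X_1$ is not invertible in $B$.
\end{proof}

Alev and Polo \cite{AP} proved that the complex Weyl algebra is not isomorphic to its fixed ring under any nontrivial finite group. In characteristic $p$ the translation $x_1\mapsto x_1+1$, of order $p$, is an obvious exception. Theorem \ref{split} gives exceptions of order prime to $p$.

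\begin{cor}\label{fixed}
Let $G\subset\GL_{n-1}(\kk)$ be a finite group such that $\kk[t_1,\dots,t_{n-1}]^G$ is a polynomial ring. Then $G$ acts faithfully on $A_n$ with $A_n^G\cong A_n$. In particular, the fixed ring of $\varphi_c$ is isomorphic to $A_n$ for every root of unity $c\in\kk^*$.
\end{cor}

\begin{proof}
Let $G$ act trivially on $B$ and linearly on the $t_i$. Then
$$A_n^G=B\otimes_\kk\kk[t_1,\dots,t_{n-1}]^G.$$
The second factor is a polynomial ring in $n-1$ variables, so $A_n^G\cong A_n$ by \eqref{iso}. If $c$ has order $m$, the fixed ring of $\varphi_c$ is $B[t_1^m,t_2,\dots,t_{n-1}]$.
\end{proof}

\begin{thebibliography}{ML2}

\bibitem[AP]{AP} J.~Alev and P.~Polo, \emph{A rigidity theorem for finite group actions on enveloping algebras of semisimple Lie algebras}, Adv. Math. 111 (1995).

\bibitem[Ba]{Ba} S.~Baek, \emph{Essential dimension of simple algebras in positive characteristic}, C. R. Math. Acad. Sci. Paris 349 (2011).

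\bibitem[B]{B} V.~V.~Bavula, \emph{The group of automorphisms of the first Weyl algebra in prime characteristic and the restriction map}, Glasg. Math. J. 51 (2009).

\bibitem[BK1]{BK1} A.~Belov-Kanel and M.~Kontsevich, \emph{Automorphisms of the Weyl algebra}, Lett. Math. Phys. 74 (2005).

\bibitem[BK2]{BK2} A.~Belov-Kanel and M.~Kontsevich, \emph{The Jacobian conjecture is stably equivalent to the Dixmier conjecture}, Mosc. Math. J. 7 (2007).

\bibitem[D]{D} J.~Dixmier, \emph{Sur les alg\`ebres de Weyl}, Bull. Soc. Math. France 96 (1968).

\bibitem[J]{J} N.~Jacobson, \emph{Lie algebras}, Interscience, New York, 1962.

\bibitem[LT1]{LT1} N.~Lauritzen and J.~F.~Thomsen, \emph{Two properties of endomorphisms of Weyl algebras}, J. Pure Appl. Algebra 223 (2019).

\bibitem[LT2]{LT2} N.~Lauritzen and J.~F.~Thomsen, \emph{Lifts of endomorphisms of Weyl algebras modulo $p^2$}, arXiv:2601.23110.

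\bibitem[ML1]{ML1} L.~Makar-Limanov, \emph{On automorphisms of Weyl algebra}, Bull. Soc. Math. France 112 (1984).

\bibitem[ML2]{ML2} L.~Makar-Limanov, \emph{A conjecture of Bavula on homomorphisms of the Weyl algebra}, Linear Multilinear Algebra 60 (2012).

\bibitem[M]{M} K.~McKinnie, \emph{Essential dimension of generic symbols in characteristic $p$}, Forum Math. Sigma 5 (2017).

\bibitem[R]{R} P.~Revoy, \emph{Alg\`ebres de Weyl en caract\'eristique $p$}, C. R. Acad. Sci. Paris S\'er. A 276 (1973).

\bibitem[T]{T} A.~Tikaradze, \emph{On the local structure of quantizations in characteristic $p$}, arXiv preprint (2016).

\end{thebibliography}

\end{document}
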